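# Optimal stopping under probability distortion with general payoffs and distortions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal stopping of a geometric Brownian motion under probability distortion, a problem that Xu and Zhou solved for several combinations of convex, concave and $S$-shaped payoff and distortion functions. We solve it exactly, for every initial state, when one of the two functions has finitely many convex and concave pieces and the other is arbitrary. The value is the supremum of an explicit function of at most $m+1$ parameters, where $m$ is the number of concave pieces. The solution covers the initial states at which concavification leaves a duality gap. With no assumption on either shape, we give a necessary and sufficient condition for a finite value, an existence theorem and an approximation scheme. An efficient exact solution in that generality is impossible unless P = NP: deciding whether immediate stopping is optimal is coNP-hard, and so is deciding weak risk aversion for rank-dependent utility.

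## 1. Introduction

People who buy both lottery tickets and insurance behave as if their probability scale were neither convex nor concave. The payoffs they face, such as options, bonuses and guarantees, often have several changes of curvature too. A simple example shows that these two effects interact. An agent stops a fair game that starts at $1/2$ and ends at the latest on reaching $0$ or $1$. With payoff $x^2$ and undistorted probabilities she can obtain $1/2$. With payoff $x$ and each tail probability $p$ perceived as $p^2$, she can again obtain $1/2$. In both cases the convex function may be replaced by its concave envelope. With both squares present, however, she can obtain only $1/4$.

Xu and Zhou [21] formulated optimal stopping under probability distortion, motivated in part by cumulative prospect theory (CPT) [18]. They used the Skorokhod embedding to turn it into an optimization over distributions. They solved the latter when the transformed payoff $u$ or the distortion $w$ is convex. For concave $u$ they treated concave, $S$-shaped and reverse $S$-shaped $w$, assuming that suitable multipliers exist. For $S$-shaped $u$ and reverse $S$-shaped $w$ they derived a six-parameter program.

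Henderson, Hobson and Tse [8] later showed that a single stop-loss level is optimal for a class of CPT preferences. Other work concerns general diffusions [9], agents who cannot commit [11], and random walks [7, 10]; the recent paper [10] includes a sufficient condition for a finite value. In portfolio selection, Xia and Zhou [19] and Xu [20] used concave envelopes to handle an arbitrary distortion when the utility is concave. Bi et al. [3] allowed nonconcave utility as well. They showed that concavification can then leave a positive duality gap, and characterized when it does not. Liu, Liu and Shen [16] give explicit solutions for budgets at which the relaxed optimizer is attainable. To our knowledge, the problem inside the gap has been solved only for special shapes.

In this paper we solve the stopping problem, inside the gap as well as outside it, whenever one of $u$ and $w$ is piecewise convex and concave (Theorem 4.2). Nothing is assumed about the shape of the other function, about smoothness or about multipliers. The key observation is that all the convex pieces together need only one exceptional point. Once that point and the allocation among the pieces are fixed, concavification on each piece is exact. The argument combines the extreme-point method of [21] with the envelope method of [19, 20].

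We then drop the shape assumption altogether. We determine exactly when the value is finite and when the objective is continuous (Theorem 5.2). For bounded payoffs we approximate the value to any accuracy (Theorem 5.3). One would most like an explicit exact solution for arbitrary $u$ and $w$, and Theorem 5.4 shows that no polynomial-time one exists unless P = NP. That theorem also gives a negative answer, in the sense of computational complexity, to the problem of characterizing weak risk aversion in the rank-dependent model, studied in [4, 5, 6]. A hardness result for a different problem, allocation among many rank-dependent agents on a network, appears in [17].

Section 2 states the problem and Section 3 gives its distribution/quantile formulation. Section 4 treats piecewise convex and concave functions, Section 5 treats general ones, and Section 6 concludes. Two technical proofs are in the appendices.

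## 2. Optimal stopping formulation

### 2.1. The problem

Let $dP_t=\mu P_t\,dt+\sigma P_t\,dB_t$ with $P_0>0$ and $\sigma>0$. The payoff $U:\mathbb R^+\to\mathbb R^+$ is continuous and nondecreasing. The distortion $w:[0,1]\to[0,1]$ is continuous and strictly increasing, with $w(0)=0$ and $w(1)=1$. The agent commits to a stopping time $\tau$ so as to maximize
$$J(\tau)=\int_0^\infty w\big(\mathbf P(U(P_\tau)>y)\big)\,dy .$$

### 2.2. Transformation

Put $\beta=1-2\mu/\sigma^2$. The case $\beta\le0$ is settled in [21, Section 2], so let $\beta>0$. Then $S_t=P_t^\beta$ is a positive continuous martingale that starts at $s=P_0^\beta$ and tends to $0$. We use nothing else about $S$. The payoff becomes $u(S_\tau)$ with $u(x)=U(x^{1/\beta})$, and we normalize $u(0)=0$. Write
$$V(s)=\sup_\tau J(\tau)\in[0,\infty].$$

We allow $\tau=\infty$, with $S_\infty=0$. This does not change $V$, because $\liminf_n J(\tau\wedge n)\ge J(\tau)$ by Fatou's lemma. A stopping time is almost surely finite exactly when $S_\tau$ has no atom at $0$.

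## 3. Distribution/quantile formulation

Let $\mathcal H_s$ be the set of nonincreasing right-continuous functions $H:[0,\infty)\to[0,1]$ with $\int_0^\infty H\le s$. The first lemma is essentially [21, Lemmas 3.1 and 3.2].

**Lemma 3.1.** *The survival functions $H(x)=\mathbf P(S_\tau>x)$ of the stopped states are exactly the members of $\mathcal H_s$, and $J(\tau)=J(H):=\int_0^\infty w(H)\,du$.*

*Proof.* Optional sampling and Fatou's lemma give $\mathbf E S_\tau\le s$. Conversely, let $X$ have survival function $H\in\mathcal H_s$. Put $\Psi(x)=\mathbf E[X\mid X\ge x]$, with $\Psi(x)=x$ if $\mathbf P(X\ge x)=0$. Wait until $S$ equals $\mathbf EX$, and then stop as soon as the subsequent running maximum is at least $\Psi(S_t)$.

By the Azéma–Yor theorem [2], this rule embeds the law of $X$ in a Brownian motion started at $\mathbf EX$. It stops no later than the hitting time of $0$. It therefore applies to $S$, which is a time change of a Brownian motion run until it hits $0$. The formula for $J$ follows from the substitution $y=u(x)$. ∎

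A *lower set* of a rectangle is a subset that contains, with each of its points, all coordinatewise smaller points of the rectangle. We identify $H$ with the lower set $A=\{(x,p):p<H(x)\}$. Its area is $|A|=\int H$, and $J(H)=(du\otimes dw)(A)=:J(A)$. The boundary of a lower set is null for every product of atomless measures, so we ignore it. Thus
$$V(s)=\sup\{J(A):A\text{ is a lower set of }[0,\infty)\times[0,1],\ |A|\le s\}.$$

This formulation is symmetric in $u$ and $w$. Let $(f,g)$ denote either $(u,w)$ or $(w,u)$, with respective domains $D$ and $E$. A lower set has the form $\{(y,z)\in D\times E:y<\varphi(z)\}$ for a nonincreasing *profile* $\varphi$, and
$$J(A)=\int_E f(\varphi)\,dg,\qquad |A|=\int_E\varphi\,dz .$$
If $f=w$, then $\varphi=H$. If $f=u$, then $\varphi(p)$ is the $(1-p)$-quantile of the stopped state.

Let $R=I\times K\subseteq D\times E$ be a product of nondegenerate closed intervals. Let $\hat f$ and $\hat g$ be the concave envelopes of $f|_I$ and $g|_K$, and suppose they are finite. Each envelope is continuous and nondecreasing. It agrees with the original function at finite endpoints and is affine on every interval where the two differ. Using right derivatives, define on the interior of $R$
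$$\rho(y,z)=\hat f'(y)\,\hat g'(z),\qquad A(\lambda,\xi)=\{\rho>\lambda\}\cup\{\rho=\lambda,\ y<\xi\}.$$
Since $\rho$ is nonincreasing in each variable, $A(\lambda,\xi)$ is a lower set of $R$.

**Lemma 3.2.** *Let $A$ be a lower set of $R$ with finite area. Let $\zeta(y)$ and $\varphi(z)$ be the upper ends of its sections at $y$ and at $z$, an empty section ending at the lower endpoint. Then*
$$\int_A\rho=J(A)+\int_I(\hat g-g)(\zeta)\,df+\int_K(\hat f-f)(\varphi)\,d\hat g\ \ge\ J(A).\tag{3.1}$$
*Equality holds if $A=\{\rho>\lambda\}$ or $A=\{\rho\ge\lambda\}$. If $f$ is concave on $I$, it also holds for $A=A(\lambda,\xi)$.*

*Proof.* By Tonelli's theorem, replacing $dg$ by $d\hat g$ adds the first integral to the measure of $A$. Replacing $df$ by $d\hat f$ then adds the second. This proves (3.1).

The function $\rho(y,\cdot)$ is constant on each component of $\{g<\hat g\}$. A section of $\{\rho>\lambda\}$, $\{\rho\ge\lambda\}$ or $A(\lambda,\xi)$ therefore cannot end inside such a component, so the first integral vanishes. The second vanishes for the first two sets by symmetry, and for every set if $f=\hat f$. ∎

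We also need the bathtub principle [15] in the following form.

**Lemma 3.3.** *Let $\rho\ge0$ be measurable on a planar set, let $N(r)=|\{\rho>r\}|$, and let $|A|\le t$. Then*
$$\int_A\rho\le\int_0^\infty\min\{t,N(r)\}\,dr .$$
*Equality holds if, for some $\lambda\ge0$ and up to null sets,*
$$\{\rho>\lambda\}\subseteq A\subseteq\{\rho\ge\lambda\},\qquad \lambda(t-|A|)=0.\tag{3.2}$$
*If $t>0$ and the bound is finite, this condition is also necessary.*

*Proof.* We have $\int_A\rho=\int_0^\infty|A\cap\{\rho>r\}|\,dr$. The integrand is at most $\min\{t,N(r)\}$, with equality under (3.2). Conversely, equality for almost every $r$ gives (3.2) with $\lambda=\inf\{r\ge0:N(r)\le t\}$. ∎

## 4. Piecewise convex and concave $u(\cdot)$ or $w(\cdot)$

We say that $f$ has a *shape of order $m$* if $D$ contains closed intervals $C_1,\dots,C_m$, possibly single points, such that:

- $\sup C_i\le\min C_{i+1}$, and the finite endpoints of $D$ belong to $\bigcup_iC_i$;
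- $f$ is concave on each $C_i$;
- $f$ is convex on each component of $D\setminus\bigcup_iC_i$.

We call these components *convex pieces*. Convex, concave, $S$-shaped and reverse $S$-shaped functions all have shapes of order at most $2$. In this section $f$ has a shape of order $m$ and $g$ is arbitrary.

### 4.1. Solution

**Lemma 4.1.** *For every profile with finite area and finite value, there is a profile with the same area and at least the same value that takes at most one value in the union of the convex pieces.*

The proof is in Appendix A.

The lemma suggests the following parametrization. Choose at most one point $a$ in a convex piece. List the intervals $C_i$, together with $\{a\}$ if $a$ is chosen, in decreasing order as $D_1,\dots,D_n$. Choose also
$$0=z_0\le z_1\le\dots\le z_n=\sup E .$$
We call this choice a *frame* $\pi$. It has at most $m+1$ parameters. A profile *fits* $\pi$ if its values on $E_i=(z_{i-1},z_i)$ lie in $D_i$ for every $i$.

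The smallest profile fitting $\pi$ equals $d_i=\min D_i$ on $E_i$. Its area and value are
$$b_\pi=\sum_i d_i(z_i-z_{i-1}),\qquad j_\pi=\sum_i f(d_i)\big(g(z_i)-g(z_{i-1})\big),$$
where terms with $d_i=0$ or $E_i=\varnothing$ are zero.

The *cells* of $\pi$ are the rectangles $D_i\times\overline{E_i}$ with nonempty interior. Let $\hat g_i$ be the concave envelope of $g$ on $\overline{E_i}$, and set
$$\rho_\pi(y,z)=f'(y)\,\hat g_i'(z)\quad\text{in the }i\text{th cell},\qquad N_\pi(\lambda)=|\{\rho_\pi>\lambda\}| .$$
Let $A_\pi(\lambda,\xi)$ be the union over the cells of the sets $A(\lambda,\xi)$, where $0\le\xi\le\infty$. For $b_\pi\le s$ define
$$V_\pi(s)=j_\pi+\int_0^\infty\min\{s-b_\pi,\,N_\pi(\lambda)\}\,d\lambda .\tag{4.1}$$

When $b_\pi<\infty$, the envelope in a cell can be infinite only if $f=w$ is concave near $0$ and $\limsup_{x\to\infty}u(x)/x=\infty$. In that case $V(s)\ge\sup_{x\ge s}u(x)w(s/x)=\infty$ for every $s$, so the problem is settled and we set it aside.

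**Theorem 4.2.** *Suppose that one of $u$ and $w$ has a shape of order $m$, and let $s>0$.*

*(i) The value, whether finite or not, is*
$$V(s)=\sup\{V_\pi(s):b_\pi\le s\}.\tag{4.2}$$

*(ii) If $V(s)$ is finite and attained, then some frame $\pi$ attains (4.2) and is fitted by an optimal profile $\varphi$. Either $b_\pi=s$ and $\varphi=d_i$ on each $E_i$, or there is one number $\lambda\ge0$ such that $\lambda(s-\int\varphi)=0$ and, in every cell,*
$$\varphi(z)\in\operatorname*{argmax}_{y\in D_i}\{f(y)\,\hat g_i'(z)-\lambda y\}\quad\text{for a.e. }z\in E_i.\tag{4.3}$$

*(iii) Conversely, let $\pi$ attain (4.2). Suppose that $A_\pi(\lambda,\xi)$ has area $s-b_\pi$, or area at most $s-b_\pi$ if $\lambda=0$. Then adding this set to the smallest lower set fitting $\pi$ gives an optimal distribution. Such $\lambda$ and $\xi$ exist if $b_\pi<s$ and $N_\pi$ is finite on $(0,\infty)$.*

*Proof.* Fix $\pi$ and put $t=s-b_\pi\ge0$. A profile fitting $\pi$ amounts to an independent choice of a lower set in each cell. If $A$ is the union of these sets, the profile has area $b_\pi+|A|$ and value $j_\pi+J(A)$. By Lemmas 3.2 and 3.3, $|A|\le t$ implies
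$$j_\pi+J(A)\le j_\pi+\int_A\rho_\pi\le V_\pi(s).\tag{4.4}$$
Since $f$ is concave on each $D_i$, both inequalities are equalities for the sets described in (iii).

Suppose that $t>0$ and that $N_\pi$ is finite on $(0,\infty)$. Put $\lambda=\inf\{r\ge0:N_\pi(r)\le t\}$. This is finite because $N_\pi(r)\to0$, and $N_\pi(\lambda)\le t$ by right-continuity. If $\lambda=0$, take $\xi=0$. Otherwise $|A_\pi(\lambda,\xi)|$ increases continuously with $\xi$ from $N_\pi(\lambda)$ to $N_\pi(\lambda-)\in[t,\infty)$, so it takes the value $t$. This proves the last assertion of (iii). It also shows that $V_\pi(s)$ is attained whenever the cells are bounded, the case $t=0$ being trivial.

If a cell is unbounded, cut it off at level $L$ in the variable of $u$, and take the envelope on the shortened interval. As $L\to\infty$, these envelopes increase to the original one, so their derivatives converge almost everywhere. Apply Fatou's lemma first to $N_\pi$ and then to (4.1). The truncated values, which are attained by profiles fitting $\pi$, have lower limit at least $V_\pi(s)$. Hence, for every frame with $b_\pi\le s$, the number $V_\pi(s)$ is the supremum of $J$ over feasible profiles fitting $\pi$. In particular $V_\pi(s)\le V(s)$.

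Bounded lower sets have finite values, and by monotone convergence they suffice to approximate $V(s)$. By Lemma 4.1, each is dominated by a profile that fits a frame. This proves (i), and (iii) follows.

For (ii), apply Lemma 4.1 to an optimal profile. The result is an optimal profile fitting some $\pi$. Since $V_\pi(s)\le V(s)$, equality holds throughout (4.4). If $t>0$, Lemma 3.3 gives (3.2), which is equivalent to the stated conditions because $f$ is concave on $D_i$. ∎

An optimal stopping time is obtained from the optimal distribution by the rule in the proof of Lemma 3.1. Theorem 5.2 below guarantees attainment under an explicit condition, which holds for every bounded $u$.

The cases studied in [21] correspond to the smallest frames. For concave $u$ there is no parameter to choose, whatever $w$ is. For convex $u$, formula (4.2) becomes $\sup_{0<p\le1}w(p)u(s/p)$. For convex $w$ it is a supremum over two-point distributions. For $S$-shaped $u$ and arbitrary $w$ it has three parameters.

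### 4.2. Reverse $S$-shaped $w(\cdot)$

**Corollary 4.3.** *Let $w$ be concave on $[0,q]$ and convex on $[q,1]$, where $0<q<1$. Let $u$ be arbitrary with $\limsup_{x\to\infty}u(x)/x<\infty$; otherwise $V\equiv\infty$. Write $\hat u_x$ for the concave envelope of $u$ on $[x,\infty)$, and put*
$$N_x(\lambda)=\big|\{(y,p):y>x,\ 0<p<q,\ \hat u_x'(y)\,w'(p)>\lambda\}\big| .$$
*Then*
$$V(s)=\sup\Big\{u(x_1)+w(c)\big(u(x_2)-u(x_1)\big)+\int_0^\infty\min\{s-b,\,N_{x_2}(\lambda)\}\,d\lambda\Big\},$$
*where $0\le x_1\le x_2$, $q<c<1$ and $b:=x_1+c(x_2-x_1)\le s$. If the value is finite and attained, some optimal distribution carries the lowest $1-q$ of its mass on at most two points.*

*Proof.* Apply Theorem 4.2 with $f=w$ and $(D_1,D_2,D_3)=(\{1\},\{c\},[0,q])$. A frame without an exceptional point corresponds to $x_1=x_2$. ∎

In stock trading terms, such an agent needs at most two cut-loss levels to govern her bad outcomes, however complicated her payoff is. She starts with the level $x_1$, raises it to $x_2$ after a sufficient rise in the price, and lets later profits run under a trailing stop. If $x_1=0$, she initially sets no cut-loss level.

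### 4.3. Discussion

Applying Lemmas 3.2 and 3.3 to the whole strip $[0,\infty)\times[0,1]$ gives
$$V(s)\le\hat V(s):=\int_0^\infty\min\{s,N(\lambda)\}\,d\lambda,$$
with equality when $s$ is the area of $\{\rho>\lambda\}$ or $\{\rho\ge\lambda\}$. This is the analogue of the concavification in [3, 16]. It fails on a whole interval of initial states in the standard CPT configuration.

To see this, let $u$ be strictly increasing and $\hat V$ finite. Suppose that $u<\hat u$ exactly on $(0,\bar x)$, that $w<\hat w$ exactly on $(\bar p,1)$, and that both envelopes are strictly concave elsewhere. Then $\rho$ equals a constant $\lambda_0$ on $Q=(0,\bar x)\times(\bar p,1)$, and almost nowhere else. Let
$$N(\lambda_0)<s<N(\lambda_0)+\bar x(1-\bar p).$$
By Lemma 3.3, a feasible set with value $\hat V(s)$ must occupy a fraction of $Q$ strictly between $0$ and $1$. The two correction terms in (3.1) must also vanish. The first forces the occupied part to be a vertical strip, and the second forces its width to be $0$ or $\bar x$. Hence no stopping time achieves $\hat V(s)$ on this interval. Theorem 4.2 still applies there.

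## 5. General $u(\cdot)$ and $w(\cdot)$

We now assume nothing about either shape.

### 5.1. Finiteness and existence

Set $w(p)=1$ for $p>1$, and define
$$M(s,y)=\sup_{x\ge y}u(x)\,w(s/x),\qquad M(s)=M(s,s).$$
Thus $M(s)$ is the best value obtainable by setting a single take-profit level, and $M(s,y)\le M(s)$ for all $y>0$. For integers $k\ge0$ and $\delta,\lambda>0$, put
$$\phi_k(t)=\big(u(2^{k+1})-u(2^k)\big)\,w(2^{-k}t),$$
$$c_k(\delta,\lambda)=\max_{0\le t\le\delta}\{\phi_k(t)-\lambda t\},\qquad \Sigma(\delta,\lambda)=\sum_{k\ge0}c_k(\delta,\lambda).$$

**Lemma 5.1.** *For $H\in\mathcal H_s$ and $y>0$, we have $\int_y^{2y}w(H)\,du\le3M(s,y)$.*

*Proof.* Put $y_0=y$, and $y_{j+1}=s/H(y_j)$ as long as $H(y_j)>0$. Right-continuity gives $y_jH(y_j)<s$, so $y_{j+1}>y_j$. The integral over $[y_j,y_{j+1}]$ is at most $u(y_{j+1})w(s/y_{j+1})\le M(s,y)$. It therefore suffices to show that $y_3\ge2y$ whenever $y_3$ is defined.

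Monotonicity of $H$ gives
$$1\ge\frac1s\int H\ge\frac{y_0}{y_1}+\frac{y_1-y_0}{y_2}+\frac{y_2-y_1}{y_3}.$$
Rearranging, and cancelling $y_2-y_1>0$, we obtain
$$y_3\ge\frac{y_1y_2}{y_1-y_0}\ge\frac{y_1^2}{y_1-y_0}\ge4y_0 .\qquad∎$$

**Theorem 5.2.** *Let $s>0$.*

*(i) $V(s)<\infty$ if and only if $M(s)<\infty$ and $\Sigma(\delta,\lambda)<\infty$ for some $\delta,\lambda>0$.*

*(ii) $J$ is finite and continuous on $\mathcal H_s$, for weak convergence of distributions, if and only if*
$$\lim_{x\to\infty}u(x)w(s/x)=0\qquad\text{and}\qquad\Sigma(s/4,\lambda)<\infty\ \text{ for all }\lambda>0 .$$
*In that case $V(s)$ is attained. The condition holds for every bounded $u$.*

*Proof.* We first prove sufficiency. For $H\in\mathcal H_s$ put $t_k=2^kH(2^k)$. Then $\sum_kt_k\le2s$. If $t_k\le\delta$, the integral of $w(H)\,du$ over $[2^k,2^{k+1}]$ is at most $\phi_k(t_k)\le c_k+\lambda t_k$. There are at most $2s/\delta$ other indices, and Lemma 5.1 applies to each of them. Hence
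$$\int_{2^n}^\infty w(H)\,du\le\sum_{k\ge n}c_k(\delta,\lambda)+2\lambda s+\frac{6s}{\delta}\,M(s,2^n).\tag{5.1}$$
Taking $n=0$ and adding $u(1)$ proves sufficiency in (i).

Under the condition in (ii), take $\delta=s/4$, let $n\to\infty$, and then let $\lambda\to0$. The tails in (5.1) tend to $0$ uniformly on $\mathcal H_s$. Each map $H\mapsto\int_0^{2^n}w(H)\,du$ is continuous by dominated convergence, so $J$ is continuous. The set $\mathcal H_s$ is compact by Helly's theorem and Fatou's lemma, so the supremum is attained. For bounded $u$, the condition follows from $c_k\le u(2^{k+1})-u(2^k)$.

For necessity we adapt a standard argument for superposition operators on sequence spaces [1]. Let $F$ be a finite set of indices, and let $t_k\ge0$ satisfy $\sum_Ft_k\le s/2$. Then
$$H_F=\max_{k\in F}\ \min\{1,2^{-k}t_k\}\,\mathbf 1_{[0,2^{k+1})}$$
belongs to $\mathcal H_s$, and $J(H_F)\ge\sum_F\phi_k(t_k)$. From now on let $t_k\in[0,s/4]$ attain $c_k(s/4,\lambda)$, so that $\phi_k(t_k)=c_k+\lambda t_k$.

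Suppose that $V(s)<\infty$. Clearly $M(s)\le V(s)$. Choose $\lambda>4V(s)/s$. If $\sum_kt_k>s/4$, some finite partial sum lies in $(s/4,s/2]$. This gives $J(H_F)\ge\lambda s/4>V(s)$, which is impossible. Thus $\sum_kt_k\le s/4$, and therefore $\Sigma(s/4,\lambda)\le V(s)$. This proves (i).

Finally, suppose that $J$ is continuous. The functions $(s/x)\mathbf 1_{[0,x)}$ tend to $0$, so $u(x)w(s/x)\to0$. Suppose that $\Sigma(s/4,\lambda)=\infty$ for some $\lambda$, and fix $n$. If $\sum_{k\ge n}t_k>s/4$, choose a finite set $F$ of indices $k\ge n$ with $\sum_Ft_k\in(s/4,s/2]$. Otherwise choose such a set with $\sum_Fc_k\ge1$. In both cases $H_F\le2^{-n}s$ and $J(H_F)\ge\min\{1,\lambda s/4\}$. Letting $n\to\infty$ contradicts continuity at $0$. ∎

The series condition in (i) does not involve $s$. So either the value is infinite at every initial state, or it is finite exactly where the single take-profit strategies have bounded values. Both conditions are needed, as the next examples show.

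**Example 1.** Let $u(x)=x^\gamma$ with $0<\gamma<1$. Let $w(p)=p^\gamma(\log(1/p))^{-b}$ for small $p$, with $b\ge0$. Then $M(s)<\infty$ for every $s$. For fixed $\delta$ and $\lambda$, the number $c_k$ is of order $k^{-b/(1-\gamma)}$. Hence the value is finite if and only if $b>1-\gamma$, and it is then attained.

**Example 2.** Let $u(x)=e^x-1$ and $w(p)=e^{1-1/p}$. Then $\Sigma(1/4,\lambda)<\infty$, and $u(x)w(s/x)=(e^x-1)e^{1-x/s}$ for $x\ge s$. The value is finite if and only if $s\le1$.

### 5.2. Approximation

The next result uses the rounding method familiar from the knapsack problem [12].

**Theorem 5.3.** *Suppose that $0<\bar u:=\sup u<\infty$. For $0\le i,j\le n$ let*
$$x_i=\inf\{x:u(x)\ge i\bar u/n\},\qquad p_j=w^{-1}(j/n).$$
*From these numbers, $O(n^4)$ arithmetic operations and comparisons produce a distribution $H\in\mathcal H_s$, supported on at most $n+1$ points, with $J(H)\ge V(s)-2\bar u/n$.*

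*Proof.* Each of the $n^2$ grid rectangles has $J$-measure $\bar u/n^2$, and the rest of the strip has $J$-measure zero. On each of the $2n-1$ diagonals $i-j=\text{const}$, a lower set covers at most one rectangle partially. Discarding the partially covered rectangles loses at most $2\bar u/n$. It therefore suffices to optimize over lower sets made of grid rectangles.

Let $\ell(i,j,k)$ be the least area of such a set in the first $i$ columns, given that it has $k$ rectangles in all and at least $j$ in each column. With the convention $\infty\cdot0=0$,
$$\ell(i,j,k)=\min\{\ell(i,j+1,k),\ \ell(i-1,j,k-j)+(x_i-x_{i-1})p_j\}.$$
Here $\ell(0,j,0)=0$, and impossible states have value $\infty$. There are $O(n^4)$ states. The largest $k$ with $\ell(n,0,k)\le s$ gives the required distribution. ∎

### 5.3. Exact solution

Immediate stopping is optimal at every initial state exactly when no distribution is preferred to its mean. In decision theory this property is called *weak risk aversion*. It holds when $u$ is concave and $w$ is convex [21, Corollary 4.3], and also in other cases [4, 5].

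Recall that it is NP-complete to decide whether a positive integer $T$ is a sum of a subset of given positive integers $\alpha_1,\dots,\alpha_n$ [14].

**Theorem 5.4.** *Given positive integers $\alpha_1,\dots,\alpha_n$ and $T\le\sum_i\alpha_i$, one can construct in polynomial time a bounded piecewise linear $u$, a piecewise linear $w$, and numbers $s_0,\eta>0$, all with rational data, such that:*

*(a) if $T$ is a subset sum, then $V(s_0)\ge u(s_0)+\eta$;*

*(b) if it is not, then $V(s)=u(s)$ for every $s>0$.*

*Consequently, it is coNP-hard to decide whether immediate stopping is optimal at a given state, and coNP-hard to decide weak risk aversion. Unless P = NP, no algorithm computes $V(s)$ within $\varepsilon\sup u$ in time polynomial in the input size and $\log(1/\varepsilon)$.*

The proof is in Appendix B. The constructed functions have shapes of order $O(n)$. Thus, unless P = NP, the program in Theorem 4.2 cannot be solved in polynomial time when $m$ is unrestricted. Likewise, the polynomial dependence on $1/\varepsilon$ in Theorem 5.3 cannot be made polylogarithmic.

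## 6. Concluding remarks

If either the payoff or the distortion has finitely many convex and concave pieces, the stopping problem reduces exactly to a finite-dimensional program at every initial state. Without this assumption, finiteness still has an explicit characterization and the value can still be approximated, but exact solution is computationally hard.

We have not characterized attainment completely. The condition in Theorem 5.2(ii) is necessary for continuity of $J$, but not for the existence of an optimum, as $u(x)=x$ and $w(p)=p$ show. All our strategies are precommitted, and the horizon is infinite.

## Appendix A: Proof of Lemma 4.1

Changes of a profile on a countable set affect neither its area nor its value, so we disregard them.

**Step 1: one value in each convex piece.** Fix a convex piece $(c,d)$. The set $Z=\{z:\varphi(z)\in(c,d)\}$ is an interval. Suppose that it has endpoints $e<e'\le\infty$. Replacing $\varphi$ on $Z$ by any nonincreasing function with values in the closure of $(c,d)$ preserves monotonicity.

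We claim that $\varphi|_Z$ is a mixture of such functions, each having the same integral as $\varphi|_Z$ and at most one value in $(c,d)$.

If $d<\infty$, then $\varphi(z)=c+(d-c)\,\theta((z,\infty))$ on $Z$, for a probability measure $\theta$ on $[e,e']$. Since $\varphi$ is integrable, $\theta$ has no mass at infinity and has a finite mean. This mean determines $\int_Z\varphi$. Every integrable law on $\mathbb R$ is a mixture of laws with the same mean and at most two support points [13, Lemma 14.4]. Applying this to $\theta$ proves the claim.

If $d=\infty$, then $f=u$, $e=0$ and $e'\le1$. Write $\varphi(z)=c+\gamma((z,e'])$ for a measure $\gamma$ on $(0,e']$, and put $t=\int_Z(\varphi-c)=\int r\,\gamma(dr)$. Then $\varphi$ is the mixture of the functions $c+(t/r)\mathbf 1_{\{z<r\}}$ under the probability measure $r\,\gamma(dr)/t$. This proves the claim in the second case.

By Jensen's inequality and Tonelli's theorem, the finite number $\int_Zf(\varphi)\,dg$ is at most the average of the corresponding integrals for the components. Some component is therefore at least as good as $\varphi$. We make this replacement in each convex piece.

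**Step 2: one value in all.** Suppose that the profile takes values $y_1,y_2$ in two different convex pieces, on intervals of lengths $\ell_1,\ell_2>0$. These lengths are finite because $y_1,y_2>0$. Replace the two values by $y_1+r/\ell_1$ and $y_2-r/\ell_2$.

The numbers $r$ for which both values stay in the closures of their pieces form a compact interval containing $0$. On this interval the profile remains nonincreasing, its area is constant, and its value is convex in $r$. One endpoint is therefore at least as good as $r=0$. At that endpoint at least one of the two values lies in $\bigcup_iC_i$. Finitely many repetitions prove the lemma. ∎

## Appendix B: Proof of Theorem 5.4

The construction places $n$ rectangles of areas $\alpha_i$ on one level set of $\rho$. The concavified bound is then reached only by using whole rectangles. We set $u(s_0)$ just below that bound, and choose the remaining slopes so that no other gamble is attractive.

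**Construction.** Put
$$q=\frac1{20},\qquad h=\frac q{100n},\qquad L=\frac{100}h\sum_i\alpha_i,$$
$$\kappa=\frac1{4(n+2)},\qquad\epsilon=\frac\kappa{110},\qquad\lambda=\frac\epsilon{n+2},\qquad\delta=\frac\lambda{40},\qquad\eta=\frac\lambda{n+5}.$$
Let $x_{-1}=0$ and $p_{n+1}=0$. For $0\le i,j\le n$ let
$$x_i=L+\frac{\alpha_1+\dots+\alpha_i}h,\qquad p_j=q+(n-j)h .$$
Thus $x_n=1.01L$ and $p_0=1.01q$. Write $R=[0,x_n]\times[0,p_0]$.

Define concave functions $\hat u$ and $\hat w$, both vanishing at $0$, as follows. The slope of $\hat u$ is $1/(i+1)$ on $I_i=[x_{i-1},x_i]$, for $0\le i\le n$. The slope of $\hat w$ is $\lambda(j+1)$ on $K_j=[p_j,p_{j-1}]$, for $1\le j\le n+1$. Then
$$\rho=\hat u'\hat w'=\lambda\,\frac{j+1}{i+1}\quad\text{on }I_i\times K_j .$$
The sets $A_-=\{\rho>\lambda\}$ and $A_+=\{\rho\ge\lambda\}$ differ by the blocks $I_i\times K_i$, $1\le i\le n$, whose areas are $\alpha_i$. Put
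$$s_0=|A_-|+T,\qquad v=\int_{A_-}\rho+\lambda T .$$
The maximum of $\rho$ is $\epsilon$, taken on $[0,L]\times[0,q]$. Hence
$$qL\le s_0\le1.03\,qL,\qquad 0.97\,\epsilon s_0\le v\le\epsilon s_0 .$$

We now define $u$ and $w$.

- On each $I_i$ with $1\le i\le n$, the function $u$ agrees with $\hat u$ at the endpoints. Its slope is $\frac12\hat u'$ on the left half and $\frac32\hat u'$ on the right half. Define $w$ from $\hat w$ in the same way on $K_1,\dots,K_n$.
- Set $u(0)=0$, $u(s_0)=v-\eta$ and $u(L)=L$. The slope of $u$ is $\lambda/2$ on $[0,0.4s_0]$ and on $[0.6s_0,s_0]$, is $\kappa$ on $[s_0,0.9L]$, and is $0$ beyond $x_n$. On the two remaining intervals $u$ is affine.
- Set $w(0)=0$ and $w(1)=1$. The slope of $w$ is $\delta$ on $[0,0.99q]$ and on $[p_0,1-\delta]$. On the two remaining intervals $w$ is affine.

The slope of $u$ on $[0.4s_0,0.6s_0]$ is $(v-\eta-0.4\lambda s_0)/(0.2s_0)$, which lies in $[\lambda/2,5\epsilon]$. It follows that
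$$\lambda/2\le u'\le\kappa\ \text{ on }(0,0.9L),\qquad \kappa\le u'\le10\ \text{ on }(s_0,x_n),\tag{B.1}$$
$$w(p)\le\epsilon p\ \text{ on }[0,1-\delta],\qquad w'\ge1/(2\delta)\ \text{ on }(1-\delta,1).\tag{B.2}$$
The concave envelopes of $u$ and $w$ on the sides of $R$ are $\hat u$ and $\hat w$. All the data are rational and are computable in polynomial time.

**Step 1: a bound on $R$.** Let $\mathcal S$ be the set of subset sums, including $0$. We show that every lower set $A$ of $R$ satisfies
$$J(A)\le v+\lambda(|A|-s_0)-\eta\operatorname{dist}\big(|A|-|A_-|,\mathcal S\big).\tag{B.3}$$

Put $\mathcal L(A)=J(A)-\lambda|A|$. By Lemma 3.2, its maximum over lower sets of $R$ is $\mathcal L^*=v-\lambda s_0$, attained at both $A_-$ and $A_+$. Let
$$\Delta=\mathcal L^*-\mathcal L(A),\qquad A'=(A\cup A_-)\cap A_+ .$$
Outside the diagonal blocks, $|\rho-\lambda|\ge\lambda/(n+1)$. Lemma 3.2 therefore gives
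$$|A\,\triangle\,A'|\le(n+1)\Delta/\lambda.\tag{B.4}$$
Moreover, $\mathcal L(X\cup Y)+\mathcal L(X\cap Y)=\mathcal L(X)+\mathcal L(Y)$. Taking a union or an intersection with a maximizer thus cannot decrease $\mathcal L$. Hence $\mathcal L(A')\ge\mathcal L(A)$.

Suppose that $A'$ fills a fraction $\theta_i$ of the $i$th diagonal block. Rescale the block to the unit square. Let $a_{00},a_{01},a_{10},a_{11}$ be the areas occupied in its four quarters, with $00$ the lower left and $11$ the upper right. The density of $J/\lambda$ on these quarters is $\frac14,\frac34,\frac34,\frac94$. The block therefore contributes $\lambda\alpha_ie_i$ to $\mathcal L^*-\mathcal L(A')$, where
$$e_i=\tfrac34a_{00}+\tfrac14(a_{01}+a_{10})-\tfrac54a_{11}.$$
If $a_{11}=0$, then $e_i\ge\theta_i/4$. Otherwise $a_{00}=1/4$, and the unoccupied areas $b_{kl}=1/4-a_{kl}$ satisfy $b_{01},b_{10}\le b_{11}$. In that case
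$$e_i=\tfrac54b_{11}-\tfrac14(b_{01}+b_{10})\ge(1-\theta_i)/4 .$$
Consequently $\sum_i\alpha_i\min\{\theta_i,1-\theta_i\}\le4\Delta/\lambda$. Rounding each $\theta_i$ to $0$ or $1$ and using (B.4), we obtain
$$\operatorname{dist}(|A|-|A_-|,\mathcal S)\le(n+5)\Delta/\lambda=\Delta/\eta .$$
This is (B.3).

**Step 2: proof of (a).** If $T\in\mathcal S$, add the corresponding diagonal blocks to $A_-$. The result is a lower set with area $s_0$ and value $v=u(s_0)+\eta$.

**Step 3: proof of (b).** Suppose that $\operatorname{dist}(T,\mathcal S)\ge1$. It suffices to show that $J(H)\le u(\int H)$ for every $H$. Since $u$ is constant beyond $x_n$, we may assume that $H$ vanishes on $[x_n,\infty)$. Put
$$a=\inf\{x:H(x)\le1-\delta\},\qquad d=\int_0^a(1-H),\qquad t=\int_a^\infty H,\qquad r=a+t\le x_n .$$
Then $\int H=r-d$. By (B.1) and (B.2),
$$\int_0^aw(H)\,du\le u(a)-10d,\qquad u(r-d)\ge u(r)-10d .$$
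It therefore remains to prove
$$\Gamma:=\int_a^\infty w(H)\,du\le u(r)-u(a).\tag{B.5}$$

*Case 1: $a\ge s_0$ or $r\ge1.1s_0$.* The part of $[a,r]$ to the right of $s_0$ has length at least $t/11$. Hence
$$u(r)-u(a)\ge\kappa t/11=10\epsilon t\ge\Gamma .$$

*Case 2: $a<s_0$ and $t\le0.8s_0$.* For $x\ge0.9L$ we have
$$H(x)\le\frac{0.8s_0}{0.9L-s_0}<0.99q,$$
so $w(H)u'\le10\delta H$ there. On $(a,0.9L)$ we have $w(H)u'\le\epsilon\kappa H$. Since $10\delta=\epsilon\kappa=\lambda/4$, it follows that $\Gamma\le\lambda t/4\le u(r)-u(a)$.

*Case 3: $t>0.8s_0$ and $r<1.1s_0$.* Now $a<0.3s_0$, so $u(a)=\lambda a/2$. Put
$$\tilde H=\min\{H,p_0\},\qquad e=\int_a^\infty(H-p_0)^+,\qquad\ell=(1-p_0)a+e .$$
Then $\tilde H$ defines a lower set of $R$ with area $r-\ell$, and
$$u(a)+\Gamma\le J(\tilde H)+\lambda a/2+10\delta e\le J(\tilde H)+0.6\lambda\ell .$$
The distance in (B.3) is at least $1-|r-s_0|-\ell$. Using (B.3) and $\eta\le\lambda/6$, we obtain
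$$\begin{aligned}u(a)+\Gamma&\le v-\eta+\lambda(r-s_0)+\eta|r-s_0|+(\eta-0.4\lambda)\ell\\&\le u(s_0)+\lambda(r-s_0)+\tfrac\lambda2|r-s_0| .\end{aligned}$$
The last expression is at most $u(r)$. Indeed, $r\in(0.8s_0,1.1s_0)$, and on this interval the slope of $u$ is $\lambda/2$ to the left of $s_0$ and $\kappa\ge3\lambda/2$ to the right. This proves (B.5), and hence (b).

The hardness assertions follow from (a) and (b), because $\log(\sup u/\eta)$ is polynomial in the size of the subset-sum instance. ∎
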